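\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\bN{{\mathbb{N}}}
\def\cF{{\mathcal{F}}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Nonexpansive bijections of the unit ball of a renormed Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A metric space is called plastic if each of its nonexpansive bijections is an isometry. Unit balls of finite-dimensional and of strictly convex Banach spaces are plastic. A Banach space with a nonplastic unit ball was found only recently. It contains both $c_0$ and $\ell_1$, and its ball has no extreme points. We settle the problem for reflexive spaces by constructing an equivalent norm on the real Hilbert space $\ell_2$ whose closed unit ball is not plastic. Hence neither reflexivity, nor superreflexivity, nor the Radon--Nikod\'ym property implies plasticity of the unit ball.
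\end{abstract}

\section{Introduction and statement of main results}

All Banach spaces in this paper are real, and all unit balls are closed. A map $F$ between metric spaces is nonexpansive if
$$
d(F(x),F(y))\le d(x,y)
$$
for all $x,y$. Following \cite{NPW}, we call a metric space plastic if every nonexpansive bijection of the space onto itself is an isometry. The two basic sources of plasticity are compactness \cite{FH} and strict convexity \cite[Theorem 2.6]{CKOW}.

\begin{theorem}\label{known}
The following metric spaces are plastic.
\begin{enumerate}
\item Every compact metric space.
\item The unit ball of every strictly convex Banach space.
\end{enumerate}
\end{theorem}

Cascales, Kadets, Orihuela and Wingler \cite{CKOW} asked whether the unit ball of every Banach space is plastic. The answer is positive for $\ell_1$-sums of strictly convex spaces \cite{KZ}, for spaces whose sphere is a union of finite-dimensional polyhedral faces \cite{AKZ}, for $\ell_\infty$-sums of two strictly convex spaces \cite{HLZ}, and for $c$, $\ell_\infty$ and $c_0$ \cite{Leo,HL,Tan}. In general it is negative. Colbrook and Sadeghi \cite{CS} have just presented a nonexpansive bijection from the ball of $\ell_1$ onto the ball of $c_0$. By a shift argument from \cite{Ku1} they deduce that the ball of $c_0(\bN,\ell_1)\oplus_\infty c_0$ is not plastic.

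To our knowledge the question has remained open for reflexive spaces. Here both parts of Theorem \ref{known} have natural substitutes, since the ball is weakly compact and is the closed convex hull of its extreme points. The construction of \cite{CS} does not cover this case. Its shift needs an infinite sum with the supremum norm, and its maps are extended one coordinate at a time in $c_0$. Moreover, its target ball has no extreme points, whereas the inverse of a nonexpansive bijection must be linear on each diameter through an extreme point \cite[Theorem 2.3]{CKOW}.

Our main result gives a negative answer even for spaces isomorphic to a Hilbert space. We write $|\cdot|$ for the Hilbert norm.

\begin{theorem}\label{main}
There is a norm $\|\cdot\|$ on $\ell_2$ with
$$
|x|\le\|x\|\le 8|x|,\qquad x\in\ell_2,
$$
whose unit ball $B$ admits a bijection $F\colon B\to B$ that satisfies
$$
\|F(x)-F(x')\|\le\|x-x'\|,\qquad x,x'\in B,
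$$
and is not an isometry. Moreover, $F$ maps the set of extreme points of $B$ onto a dense subset of $B$, and $F^{-1}$ is nowhere continuous.
\end{theorem}

Thus no isomorphic property enjoyed by $\ell_2$ implies plasticity of the unit ball. The theorem passes at once to many other spaces.

\begin{corollary}\label{complemented}
Every Banach space containing a complemented copy of $\ell_2$ has an equivalent norm whose unit ball is not plastic. This applies to all infinite-dimensional Hilbert spaces and to $L_p[0,1]$, $1<p<\infty$.
\end{corollary}

Two ingredients of the proof have counterparts in the work of Mori and \v Semrl \cite{MS} on nonexpansive maps of quantum pure states. They observe that such a map pulls back pairs at maximal distance, and that this turns a whole family of inequalities into equalities \cite[Lemma 2.3]{MS}. Without such pairs in the image there is much more freedom. One can then obtain an injective nonexpansive map by recording countably many functions of a point along an orthonormal sequence, with geometric weights \cite[Example 4.2]{MS}.

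We make these two kinds of behaviour coexist in one map. Antipodal extreme points force equalities on a union $Z$ of segments (see Proposition \ref{forced}). We construct a nonexpansive map of $B$ that respects these equalities and that, near every point outside $Z$, is a strict contraction into the \emph{Hilbert} norm (Proposition \ref{slack}). The ball is designed so that this gain suffices to erase the tail of the image and to record the point in its place (Proposition \ref{coding}).

Three further devices are due to \cite{CS}: parametrizing Borel sets by vectors attached to branches of a tree, using a record that can be read from any tail, and the final recursion that gives surjectivity. The factors $1+1/k$ in our norm are standard in polyhedral renorming, and the cutoff in Proposition \ref{coding} is the usual logarithmic one from planar potential theory.

In the second section we define the norm and a family of auxiliary maps. The third section contains the proofs of Theorem \ref{main} and Corollary \ref{complemented}. In the last section we discuss which features of the example are unavoidable.

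\section{Preliminary results}

Let $\bN=\{1,2,\ldots\}$, $T_n=\bN^n$ and $T=\bigcup_{n\ge1}T_n$. Elements of $T_n$ are called nodes of level $n$, and elements of the Baire space $\Sigma=\bN^{\bN}$ are called branches. We write $\sigma|n$ and $\nu|n$ for initial segments. A branch $\sigma$ passes through $\nu\in T_n$ if $\sigma|n=\nu$, and through $A\subset T_n$ if $\sigma|n\in A$.

We work in the separable Hilbert space $H=\ell_2(T)\oplus\ell_2$. Its elements are written as $(z,v)$, and $z$ is identified with $(z,0)$. For $\sigma\in\Sigma$ and $\nu\in T_n$ put
$$
m_\sigma=\sum_{j\ge1}2^{-j/2}e_{\sigma|j},\qquad
\zeta_\nu(z)=2^{n/2}z_\nu,\qquad
\varphi_\nu=\frac1{1-2^{-n}}\sum_{j=1}^n2^{-j}\zeta_{\nu|j}.
$$
Then $|m_\sigma|=1$. If the longest common initial segment of $\sigma\ne\tau$ has length $n\ge0$, then
\begin{equation}\label{ultra}
|m_\sigma-m_\tau|^2=2^{1-n}.
\end{equation}
Hence $\sigma\mapsto m_\sigma$ is a homeomorphism onto a closed set. The number $\zeta_\nu(m_\sigma)$ is $1$ if $\sigma$ passes through $\nu$, and $0$ otherwise. For $\nu\in T_n$ the functional $\varphi_\nu$ has norm $(1-2^{-n})^{-1/2}\le2$. It satisfies $0\le\varphi_\nu(m_\sigma)\le1$, with value $1$ if $\sigma$ passes through $\nu$.

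Let $K\subset\ell_2(T)$ be the closed convex hull of the vectors $\pm m_\sigma$ and the ball $\{|z|\le1/8\}$, and let $L$ be its Minkowski functional. A convex set with nonempty interior has the same interior as its closure. Thus every $h$ with $L(h)<1$ has a finite representation
\begin{equation}\label{rep}
h=\sum_i\alpha_im_{\tau_i}+h_0,\qquad \sum_i|\alpha_i|+8|h_0|\le1.
\end{equation}

We define $B$ as the set of all $(z,v)\in H$ such that $z\in K$ and, for every $k\in\bN$,
\begin{align}
|\varphi_\nu(z)|+|v_k|/k&\le1\qquad(\nu\in T_{k+4}),\label{B1}\\
|z|^2+(1+1/k)(v_1^2+\cdots+v_k^2)&\le1.\label{B2}
\end{align}
This set is closed, convex and symmetric, and it lies between the Hilbert balls of radii $1/8$ and $1$. It is therefore the unit ball of a norm with $|x|\le\|x\|\le8|x|$. Note that $m_\sigma\in B$ and $L(z)\le\|(z,v)\|$. Put
$$
E=\{x\in B:\|x\|=|x|\},\qquad E_1=\{x\in B:|x|=1\}.
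$$
Then $E=\{sx:0\le s\le1,\ x\in E_1\}$, and $|x|<1$ for $x\in B\setminus E$. Finally, let $V_n=\{(0,v):v_1=\cdots=v_n=0\}$.

\begin{lemma}\label{ball}
\begin{enumerate}
\item[(i)] If $(z,v)\in B$ and $|v_k'|\le|v_k|$ for all $k$, then $(z,v')\in B$.
\item[(ii)] For every $\delta\in(0,1)$ there is $n(\delta)\in\bN$ such that $x+p\in B$ whenever $x\in B$, $|x|\le1-\delta$, $p\in V_{n(\delta)}$ and $|p|\le\delta/2$.
\item[(iii)] If $v\ne0$ and $\sup_k2^k|v_k|<\infty$, then $(z,v)\notin E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear. In (ii), adding $p\in V_n$ affects neither $z$ nor the conditions with $k\le n$. Since $|x+p|\le1-\delta/2$, the remaining conditions hold as soon as
$$
(1-\delta/2)\bigl((1-2^{-k-4})^{-1/2}+1/k\bigr)\le1\qquad\text{for all }k>n.
$$
In (iii), with $x=(z,v)$, condition \eqref{B2} gives
$$
\|x\|^2\ge|x|^2+\frac1k\sum_{i\le k}v_i^2-\sum_{i>k}v_i^2,
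$$
and the right-hand side exceeds $|x|^2$ for large $k$.
\end{proof}

In particular, $E_1$ is exactly the set of extreme points of $B$.

We need three facts from descriptive set theory. Every nonempty closed subset of $\Sigma$ is a retract of $\Sigma$ \cite[2.8]{Kec}. Every Borel subset of a Polish space is a continuous injective image of a closed subset of $\Sigma$ \cite[13.7]{Kec}. By the Lusin--Souslin theorem, a continuous injection from a Borel subset of a Polish space into a Polish space has Borel image \cite[15.1]{Kec}. Part (iii) of the next lemma is the analogue of \cite[Lemma 2.1]{CS}.

\begin{lemma}\label{param}
There are a continuous map $\sigma\mapsto y_\sigma$ from $\Sigma$ to $B$ and nonempty closed sets $P,\Sigma_1,\Sigma_2,\ldots\subset\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] If $n\ge1$ and $\sigma|n=\tau|n$, then $\|y_\sigma-y_\tau\|\le100^{-n}/10$.
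\item[(ii)] The map $(\epsilon,\sigma)\mapsto\epsilon y_\sigma$ is a bijection of $\{\pm1\}\times P$ onto $E_1$, and $|y_\sigma|<1$ for $\sigma\notin P$.
\item[(iii)] For every $j$ and every Borel set $C\subset B\setminus E$, some closed subset of $\Sigma_j$ is mapped by $y$ bijectively onto $C$.
\item[(iv)] Branches from two different sets among $P,\Sigma_1,\Sigma_2,\ldots$ have different first terms.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define $y$ on the topological sum of $\Sigma_0=\Sigma$ and of copies $\Sigma_j$, $j\ge1$, of $\Sigma\times\Sigma$. Enumerate the coordinates of $H$. The points of $E_1$ whose first nonzero coordinate is positive form a Borel set. Take a continuous bijection $\pi$ from a closed set $P\subset\Sigma_0$ onto it, and extend $\pi$ to $\Sigma_0$ by a retraction. Using a compatible metric bounded by $1$, put $y_\sigma=(1-\dist(\sigma,P))\pi(\sigma)$ on $\Sigma_0$.

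Similarly, take a continuous map $q\colon\Sigma\to B\setminus E$ that maps a closed set $P'$ bijectively onto $B\setminus E$. Put $y_{(\sigma,\tau)}=q(\sigma)$ on each $\Sigma_j$, $j\ge1$. If $C\subset B\setminus E$ is Borel, then $P'\cap q^{-1}(C)=g(P'')$ for a closed set $P''\subset\Sigma$ and a continuous injection $g$. The closed set $\{(g(\tau),\tau):\tau\in P''\}$ is mapped bijectively onto $C$. Identify the topological sum with $\Sigma$ so that the summands become the cylinders of level one. Then (ii)--(iv) hold.

To obtain (i), let $Q$ be a cylinder or the whole space, and let $\eta>0$. Among the cylinders properly contained in $Q$ on which $y$ has oscillation at most $\eta$, take the maximal ones. By continuity they partition $Q$, and there are infinitely many of them. Starting from $\Sigma$ and using $\eta=100^{-n}/10$ at step $n$, we obtain successively finer partitions $\{Q_\nu:\nu\in T_n\}$, indexed so that $Q_\nu\subset Q_{\nu|(n-1)}$. Sending $\sigma$ to the unique point of $\bigcap_nQ_{\sigma|n}$ defines a homeomorphism of $\Sigma$. Pulling everything back by it gives (i) and preserves (ii)--(iv).
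\end{proof}

We fix these objects and introduce the closed set
$$
Z=\{sm_\sigma:\sigma\in P,\ -1\le s\le1\}\subset B.
$$
For $\nu\in T_j$ choose a branch $\sigma_\nu$ through $\nu$ and put $y_\nu=(1-100^{-j})y_{\sigma_\nu}$. For $j\ge2$ put also $d_\nu=y_\nu-y_{\nu|(j-1)}$ and $\gamma_j=100^{1-j}-100^{-j}$. By Lemma \ref{param}(i), every branch $\sigma$ satisfies
\begin{equation}\label{incr}
y_\sigma=y_{\sigma|n}+\sum_{j>n}d_{\sigma|j},\qquad
\|d_{\sigma|j}-\gamma_jy_\sigma\|\le\gamma_j/2.
\end{equation}

\begin{lemma}\label{sum}
Let $(\theta_j)_{j\ge n}$ be real numbers with $|\theta_j-\theta_n|\le4$, and let
$$
w=\theta_ny_{\sigma|n}+\sum_{j>n}\theta_jd_{\sigma|j},\qquad
\lambda=\sum_{j>n}\gamma_j|\theta_n-\theta_j|.
$$
Then $\|w-\theta_ny_\sigma\|\le3\lambda/2\le3/50$. If $\theta_n=\pm1$ and $\theta_n\theta_j\le1$ for all $j$, then also $\|w\|\le1-\lambda/2$.
\end{lemma}

\begin{proof}
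We have $\lambda\le4/100$ and $w=\theta_ny_\sigma-\sum_{j>n}(\theta_n-\theta_j)d_{\sigma|j}$, so the first estimate follows from \eqref{incr}. Under the additional assumption, $\theta_nw=y_\sigma-\sum_{j>n}|\theta_n-\theta_j|d_{\sigma|j}$. This vector is within $\lambda/2$ of $(1-\lambda)y_\sigma$.
\end{proof}

Let $\Psi$ be a map from an open subset of $\ell_2(T)$ to $H$. We denote by $\Lip(\Psi)$ its Lipschitz constant from $|\cdot|$ to $\|\cdot\|$. The one-sided derivatives
$$
\partial_\tau\Psi(z)=\lim_{s\downarrow0}\frac{\Psi(z+sm_\tau)-\Psi(z)}s,\qquad\tau\in\Sigma,
$$
are called the \emph{velocities} of $\Psi$. The same notation is used for scalar functions. A \emph{critical sequence} of $\Psi$ at $z_0$ is a sequence $w_i=\partial_{\tau_i}\Psi(z_i)$ with $z_i\to z_0$ and $|w_i|\to1$.

\begin{lemma}\label{stairs}
Let $N$ be one of the norms $|\cdot|$, $\|\cdot\|$. Let $\Psi$ be a Lipschitz map on an open convex set $W'\subset\ell_2(T)$, all of whose velocities exist. If $h=\sum_i\alpha_im_{\tau_i}+h_0$ is a finite sum and $N(\partial_{\tau_i}\Psi)\le c_i$ on $W'$, then
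$$
N(\Psi(z+sh)-\Psi(z))\le s\Bigl(\sum_i|\alpha_i|c_i+\Lip(\Psi)|h_0|\Bigr)
$$
whenever $s>0$ and $z,z+sh\in W'$. In particular, if $\Lip(\Psi)\le6$, $c\ge3/4$, and $N(\partial_\tau\Psi)\le c$ on $W'$ for all $\tau$, then
$$
N(\Psi(z)-\Psi(z'))\le cL(z-z'),\qquad z,z'\in W'.
$$
\end{lemma}

\begin{proof}
The mean value inequality for right derivatives bounds the increments of $\Psi$ along segments parallel to $m_{\tau_i}$. Divide $[z,z+sh]$ into $l$ equal parts, and replace each part by a broken line with edges $s\alpha_im_{\tau_i}/l$ and $sh_0/l$. For large $l$ this line stays in $W'$, and adding the increments proves the first claim. The second follows from \eqref{rep}.
\end{proof}

We now define the maps from which everything else is built. Let $\emptyset\ne A\subset T_n$. For $j\ge n$ let $A_j=\{\nu\in T_j:\nu|n\in A\}$, and for $\nu\in A_j$ put
$$
g_\nu=\zeta_\nu-\sup_{\mu\in A_j\setminus\{\nu\}}|\zeta_\mu|,\qquad
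t_\nu=\Bigl(2\min_{n\le i\le j}g_{\nu|i}-g_{\nu|n}\Bigr)_+,
$$
where $\sup\emptyset=0$. These functions depend on $A$. The functions $t_\nu$ decrease along each branch, and
\begin{equation}\label{half}
t_\nu(z)>0\quad\Longrightarrow\quad g_{\nu|i}(z)>\tfrac12g_{\nu|n}(z)>0\qquad(n\le i\le j).
\end{equation}
On each level, at most one pair $(\epsilon,\nu)$ with $\epsilon=\pm1$ satisfies $g_\nu(\epsilon z)>0$. Hence the pairs with $t_\nu(\epsilon z)>0$ have a common sign, and their nodes lie on one branch. Define
$$
\Phi_A(z)=\sum_{\nu\in A}\bigl(t_\nu(z)-t_\nu(-z)\bigr)y_\nu
+\sum_{j>n}\sum_{\nu\in A_j}\bigl(t_\nu(z)-t_\nu(-z)\bigr)d_\nu.
$$

Let $a_A(z)\ge b_A(z)$ be the two largest terms of the family $(|\zeta_\nu(z)|)_{\nu\in A}$, with $b_A=0$ if $A$ is a singleton, and put $t_A=a_A-b_A$. A nonzero value $t_\nu(\pm z)$ with $\nu\in A$ equals $t_A(z)$. Along a line parallel to $m_\tau$ only one coordinate on each level varies. Therefore $g_\nu(\pm\,\cdot)$, $a_A$, $b_A$ and $t_A$ are piecewise affine on such a line, with slopes in $\{0,\pm1\}$.

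\begin{lemma}\label{Phi}
Let $\emptyset\ne A\subset T_n$.
\begin{enumerate}
\item[(i)] The map $\Phi_A$ is Lipschitz, and $\Lip(\Phi_{T_1})\le4$. We have $\Phi_A(sm_\sigma)=sy_\sigma$ if $\sigma$ passes through $A$, and $\Phi_A(sm_\sigma)=0$ otherwise.
\item[(ii)] If $t_A(z)=0$, then $\Phi_A(z)=0$. Otherwise $u_A(z):=\Phi_A(z)/t_A(z)$ belongs to $B$, and $|u_A(z)|=1$ only if $u_A(z)=\pm y_\sigma$ for a branch $\sigma$ through $A$.
\item[(iii)] All velocities of $\Phi_A$ exist and belong to $B$. They vanish if $\tau$ does not pass through $A$. If $t_A(z)>0$, then
$$
\|\partial_\tau\Phi_A(z)-\partial_\tau t_A(z)\,u_A(z)\|\le1/2.
$$
\item[(iv)] Let $t_A(z_0)>0$ and let $(w_i)$ be a critical sequence of $\Phi_A$ at $z_0$. Then there are a sign $\epsilon$ and a branch $\sigma$ through $A$ such that $g_{\sigma|j}(\epsilon z_0)>0$ for all $j\ge n$ and $\dist(w_i,\{y_\sigma,-y_\sigma\})\to0$.
\end{enumerate}
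\end{lemma}

\begin{proof}
(i) The Lipschitz constant of $t_\nu$ is at most $2\cdot2^{n/2}$ on level $n$, and at most $6\cdot2^{j/2}$ on level $j>n$. The functions $t_\nu(\pm\,\cdot)$ of one level are nonzero on disjoint open sets, and a segment joining two of these sets contains a point where all of them vanish. So the sum over one level has the same Lipschitz bound as its terms. Since $\|d_\nu\|\le3\gamma_j/2$ on level $j$,
$$
\Lip(\Phi_A)\le2\cdot2^{n/2}+9\sum_{j>n}2^{j/2}\gamma_j.
$$
This is finite, and less than $4$ for $n=1$. The values at $sm_\sigma$ follow from the definition and \eqref{incr}.

(ii) The first assertion is clear. Let $t_A(z)>0$, and let $\epsilon$ and $\sigma$ be the common sign and a branch containing the nodes with $t_\nu(\epsilon z)>0$. Summation by parts shows that $\epsilon u_A(z)$ is a countable convex combination of $y_\sigma$ and the vectors $y_{\sigma|j}$, $j\ge n$. All of these belong to $B$, and $|y_{\sigma|j}|<1$.

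(iii) If $\tau$ does not pass through $A$, then $\Phi_A$ is constant on the line $z+sm_\tau$. In general, at most two nodes of each level contribute on this line, and their coefficients are piecewise affine. The Lipschitz constants of the levels are summable, so $w=\partial_\tau\Phi_A(z)$ exists and can be computed term by term.

Call $(\epsilon,\nu)$ \emph{active} if $t_\nu(\epsilon(z+sm_\tau))>0$ for all small $s>0$. Other pairs contribute nothing to $w$, so we may assume that active pairs exist. They have a common sign $\epsilon$, and their nodes lie on a branch $\sigma$. Thus $w$ has the form considered in Lemma \ref{sum}, where $\theta_j$ is the right derivative of $\epsilon t_{\sigma|j}(\epsilon(z+sm_\tau))$ at $s=0$. Here $\theta_n\in\{0,\pm1\}$, and each $\theta_j$ is either $0$ or $2\theta'-\theta_n$ with $\theta'\in\{0,\pm1\}$. Lemma \ref{sum} gives $\|w\|\le3/50$ if $\theta_n=0$, and $\|w\|\le1-\lambda/2$ otherwise.

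If $t_A(z)>0$, then $\partial_\tau t_A(z)=\epsilon\theta_n$. The convex combination in (ii) and Lemma \ref{param}(i) give $\|\epsilon u_A(z)-y_\sigma\|\le1/50$. Together with $\|w-\theta_ny_\sigma\|\le3/50$ this proves (iii).

(iv) Attach $\epsilon_i,\sigma_i,\theta^i_j,\lambda_i$ to $w_i=\partial_{\tau_i}\Phi_A(z_i)$ as above. Since $\|w_i\|\to1$, we have $\theta_n^i=\pm1$ eventually and $\lambda_i\to0$. Fix $j\ge n$. The $\theta^i_j$ are integers, so $\theta_j^i=\theta_n^i\ne0$ for large $i$. Then $(\epsilon_i,\sigma_i|j)$ is active, and \eqref{half} gives $g_{\sigma_i|j}(\epsilon_iz_i)\ge t_A(z_i)/2$. The functions $g_\nu$ of level $j$ have a common Lipschitz constant. Hence $g_{\sigma_i|j}(\epsilon_iz_0)>0$ for large $i$, and this inequality determines $\epsilon_i$ and $\sigma_i|j$. It follows that $\epsilon_i$ is eventually constant and that $\sigma_i$ converges to a branch $\sigma$ as required. Finally, $\|w_i-\theta^i_ny_{\sigma_i}\|\le3\lambda_i/2\to0$.
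\end{proof}

\section{Proofs of the main results}

Let $\cF$ be the set of all maps $f\colon B\to B$ that are nonexpansive for $\|\cdot\|$ and satisfy
\begin{equation}\label{core}
f(sm_\sigma)=sy_\sigma,\qquad\sigma\in\Sigma,\ |s|\le1.
\end{equation}
We say that $f$ \emph{contracts at} $x_0\in B$ if there are $\delta\in(0,1)$ and a relatively open set $O\subset B$ containing $x_0$ such that
\begin{equation}\label{contr}
|f(x)-f(x')|\le(1-\delta)\|x-x'\|,\qquad x,x'\in O.
\end{equation}
Note that the left-hand side uses the Hilbert norm. Our first goal is the following.

\begin{proposition}\label{slack}
There is $f\in\cF$ that contracts at every point of $B\setminus Z$.
\end{proposition}

Put $W=\{z\in\ell_2(T):|z|<2\}$. Call a Lipschitz map $\Psi\colon W\to H$ \emph{admissible} if it satisfies \eqref{core} and all its velocities exist and belong to $B$. Admissible maps form a convex set that contains every $\Phi_{T_n}$.

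We will use an elementary inequality. If $|w'|,|w''|\le1$ and $w=\alpha w'+(1-\alpha)w''$ with $0<\alpha\le1$, then $|w|^2\le1-\alpha(1-\alpha)|w'-w''|^2$, and therefore
\begin{equation}\label{uc}
|w-w'|^2\le(1-|w|^2)/\alpha.
\end{equation}

\begin{lemma}\label{pin}
Let $z_0\in W$ and $\zeta_\mu(z_0)\ne0$. There is an admissible map $\Psi_\mu$ such that each of its critical sequences at $z_0$ has a subsequence converging to $y_\sigma$ or $-y_\sigma$ for some branch $\sigma$ through $\mu$.
\end{lemma}

\begin{proof}
Let $\mu\in T_n$, $A=\{\mu\}$, $A'=T_n\setminus\{\mu\}$ and $\kappa=2^{-n/2-2}$. The functions $\ell=\kappa a_A$ and $\ell'=\kappa a_{A'}$ are at most $1/2$ on $W$. Define
$$
\Psi_\mu=(1-\ell')\Phi_A+(1-\ell)\Phi_{A'}.
$$
This map is Lipschitz and satisfies \eqref{core}. Its velocities are
$$
\partial_\tau\Psi_\mu=
\begin{cases}
(1-\ell')\,\partial_\tau\Phi_A-(\partial_\tau a_A)\,\kappa\Phi_{A'}&\text{if }\tau|n=\mu,\\
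(1-\ell)\,\partial_\tau\Phi_{A'}-(\partial_\tau a_{A'})\,\kappa\Phi_A&\text{otherwise.}
\end{cases}
$$
They belong to $B$ because $\|\kappa\Phi_{A'}\|\le\ell'$ and $\|\kappa\Phi_A\|\le\ell$.

Let $w_i=\partial_{\tau_i}\Psi_\mu(z_i)$ be critical at $z_0$. Passing to a subsequence, we may assume that the same case occurs for all $i$. In the first case \eqref{uc} gives $w_i-\partial_{\tau_i}\Phi_A(z_i)\to0$, and Lemma \ref{Phi}(iv) applies. In the second case, note that $\kappa\Phi_A=\ell u_A$ near $z_0$ and $\ell(z_0)>0$. Now \eqref{uc} gives
$$
w_i+\partial_{\tau_i}a_{A'}(z_i)\,u_A(z_i)\to0.
$$
Hence $|u_A(z_0)|=1$ and a subsequence of $(w_i)$ converges to $\pm u_A(z_0)$. We conclude by Lemma \ref{Phi}(ii).
\end{proof}

\begin{lemma}\label{damp}
Let $\Phi=\Phi_{T_n}$ and $t=t_{T_n}$. Let $\rho\colon W\to[0,1/4]$ be Lipschitz. Assume that all $\partial_\tau\rho$ exist, that $t|\partial_\tau\rho|\le1/4$, and that $\partial_\tau t\cdot\partial_\tau\rho\ge0$ wherever $t>0$. Then
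$$
\|\partial_\tau((1-\rho)\Phi)\|\le1-\rho-t|\partial_\tau\rho|/2.
$$
\end{lemma}

\begin{proof}
Where $t=0$ we have $\Phi=0$, and the claim is clear. At any other point put $w=\partial_\tau\Phi$, $u=\Phi/t$, $\theta=\partial_\tau t$ and $r=t|\partial_\tau\rho|$. We know that $\|w-\theta u\|\le1/2$. If $\theta=\pm1$, the velocity in question is
$$
(1-\rho)w-r\theta u=(1-\rho-r)w+r(w-\theta u),
$$
and its norm is at most $1-\rho-r/2$. If $\theta=0$, its norm is at most $(1-\rho)/2+r$. This is at most $1-\rho-r/2$ because $\rho,r\le1/4$.
\end{proof}

\begin{lemma}\label{first}
If $x_0=(z_0,v_0)\in B$ and $z_0\notin Z$, then some $f\in\cF$ contracts at $x_0$.
\end{lemma}

\begin{proof}
We first find an admissible map $\Psi$ with no critical sequence at $z_0$.

Suppose that $z_0$ has nonzero coordinates at two nodes $\mu,\mu'$ that do not lie on a common branch. Take $\Psi=(\Psi_\mu+\Psi_{\mu'})/2$. By \eqref{uc} and Lemma \ref{pin}, a critical sequence would have a subsequence whose limit is both $\pm y_\sigma$ and $\pm y_{\sigma'}$, where $\sigma$ passes through $\mu$ and $\sigma'$ through $\mu'$. The limit has Hilbert norm one, so $\sigma=\sigma'$ by Lemma \ref{param}(ii). This is impossible.

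Otherwise $z_0$ is supported on a branch $\sigma$, and $t_{T_n}(z_0)=|\zeta_{\sigma|n}(z_0)|$ for all $n$. Suppose that $t_{T_n}(z_0)>t_{T_j}(z_0)$ for some $n,j$. Put $\rho=\kappa(t_{T_n}-t_{T_j})_+$ with a small $\kappa>0$. The slopes of $t_{T_n}$ and $t_{T_j}$ lie in $\{0,\pm1\}$, so $\rho$ satisfies the assumptions of Lemma \ref{damp}. It vanishes at all points $sm_\tau$ and is positive at $z_0$. Thus $\Psi=(1-\rho)\Phi_{T_n}$ works.

It remains to consider the case where $|\zeta_{\sigma|n}(z_0)|=s$ for all $n$. Here $0<s\le1$, because $0\in Z$ and $|z_0|\le1$. Take $\Psi=\Phi_{T_1}$. If there were a critical sequence, Lemma \ref{Phi}(iv) would give $z_0=\pm sm_\sigma$ and $|y_\sigma|=1$. Then $\sigma\in P$ and $z_0\in Z$, a contradiction.

In all cases the Hilbert norms of the velocities of $\Psi$ are bounded away from $1$ near $z_0$. Choose $\beta\in(0,1)$ so small that $\Psi'=(1-\beta)\Phi_{T_1}+\beta\Psi$ has $\Lip(\Psi')\le6$, and put $f(z,v)=\Psi'(z)$. Lemma \ref{stairs} for $\|\cdot\|$ on $W$ shows that $f$ is nonexpansive. As $f(0)=0$, it belongs to $\cF$. The same lemma for $|\cdot|$ on a small ball around $z_0$ shows that $f$ contracts at $x_0$.
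\end{proof}

The remaining points of $B\setminus Z$ are the reason for condition \eqref{B1}.

\begin{lemma}\label{second}
If $x_0=(z_0,v_0)\in B$, $z_0\in Z$ and $v_0\ne0$, then some $f\in\cF$ contracts at $x_0$.
\end{lemma}

\begin{proof}
Choose $k$ such that the $k$th coordinate of $v_0$ is nonzero. Let $n=k+4$ and $\kappa=2^{-n/2-3}$, and write $\Phi,t,b$ for $\Phi_{T_n},t_{T_n},b_{T_n}$. Then $\kappa t\le1/4$ on $W$. For $|r|\le1$ put
$$
\rho_r(z)=\kappa\Bigl(\frac{|r|}{4k}-b(z)\Bigr)_+.
$$
If $t(z)>0$, a unique node $\nu\in T_n$ maximizes $|\zeta_\nu|$ near $z$. We have $\partial_\tau b=0$ if $\tau$ passes through $\nu$, and $\partial_\tau t=-\partial_\tau b$ otherwise. Hence Lemma \ref{damp} applies to $\rho_r$. Choose $\beta\in(0,1/2]$ such that
$$
f_r=(1-\beta)\Phi_{T_1}+\beta(1-\rho_r)\Phi
$$
has $\Lip(f_r)\le6$ for all $|r|\le1$. Then
\begin{equation}\label{alltau}
\|\partial_\tau f_r\|\le1-\beta\rho_r,\qquad
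\|f_r(z)-f_{r'}(z)\|\le\frac{\beta\kappa t(z)}{4k}|r-r'|.
\end{equation}
Where $\rho_r>0$ and $t>0$, a branch $\tau$ not passing through the maximizing node satisfies the better estimate
\begin{equation}\label{othertau}
\|\partial_\tau f_r\|\le1-\beta\rho_r-\beta\kappa t/2.
\end{equation}
Indeed, either $|\partial_\tau\rho_r|=\kappa$ and we use Lemma \ref{damp}, or $\partial_\tau\rho_r=\partial_\tau t=0$ and $\|\partial_\tau\Phi\|\le1/2$ by Lemma \ref{Phi}(iii). Note that the right-hand side of \eqref{othertau} is at least $3/4$.

Define $f(z,v)=f_{v_k}(z)$ on $B$. This map is continuous and satisfies \eqref{core}. Let $O=\{(z,v)\in B:\rho_{v_k}(z)>0\}$. We claim that
\begin{equation}\label{dini}
\limsup_{s\downarrow0}\frac{\|f(x+s(h,p))-f(x)\|}s\le1-\beta\rho_{v_k}(z)
\end{equation}
whenever $x=(z,v)\in O$, $\|(h,p)\|<1$, and $x+s(h,p)\in B$ for small $s>0$. Represent $h$ as in \eqref{rep}. If $t(z)=0$, the claim follows from \eqref{alltau} and Lemma \ref{stairs}, applied on shrinking neighbourhoods of $z$.

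Let $t(z)>0$ and let $\nu$ be the maximizing node. Suppose that $\tau_i,\tau_l$ both pass through $\nu$ and $\alpha_i>0>\alpha_l$. With $\alpha=\min(\alpha_i,-\alpha_l)$, move $\alpha(m_{\tau_i}-m_{\tau_l})$ into $h_0$. Since $n\ge5$, \eqref{ultra} gives $|m_{\tau_i}-m_{\tau_l}|\le1/4$, so \eqref{rep} is preserved. After finitely many such steps, the coefficients of all branches through $\nu$ have the same sign. Denote the sum of their moduli by $1-q$. The other moduli and $8|h_0|$ add up to at most $q$. Hence $|\varphi_\nu(h)|\ge1-2q$, and \eqref{B1} yields $|p_k|\le2kq$.

Now vary first $z$ and then $v_k$. Write $\rho=\rho_{v_k}(z)$ and $t=t(z)$. By Lemma \ref{stairs}, \eqref{alltau} and \eqref{othertau}, the left-hand side of \eqref{dini} is at most
$$
(1-q)(1-\beta\rho)+q\Bigl(1-\beta\rho-\frac{\beta\kappa t}2\Bigr)+\frac{\beta\kappa t}{4k}\,2kq=1-\beta\rho.
$$
This proves the claim.

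By \eqref{dini}, $f$ is nonexpansive on every segment whose interior lies in $O$. On $B\setminus O$ it agrees with $(z,v)\mapsto f_0(z)$, which is nonexpansive by Lemma \ref{stairs}. Cutting an arbitrary segment at its first and last points outside $O$, if there are any, we see that $f$ is nonexpansive. Thus $f\in\cF$. Finally, $b(z_0)=0$, so $x_0\in O$. Applying \eqref{dini} on a small convex neighbourhood of $x_0$ shows that $f$ contracts at $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slack}]
By Lemmas \ref{first} and \ref{second} and separability, there is a sequence $f^{(i)}\in\cF$ such that at each point of $B\setminus Z$ at least one of its terms contracts. Take $f=\sum_{i\ge1}2^{-i}f^{(i)}$.
\end{proof}

From now on $f$ is the map given by Proposition \ref{slack}. Call a relatively open set $O\subset B\setminus Z$ \emph{good} if \eqref{contr} holds on it for some $\delta\in(0,1)$. The empty set is allowed. Every relatively open subset of $B\setminus Z$ is a countable union of good sets.

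Let $\xi_0$ be the constant function $1$, and let $\xi_1,\xi_2,\ldots$ be the coordinate functionals of $H$. Partition $\bN$ into infinite sets $I_0,I_1,\ldots$, and put $c_k=2^{-k}\xi_l$ for $k\in I_l$. We say that $(z,v)\in B$ \emph{records} $x\in B$ with amplitude $\chi>0$ if
$$
\sup_k2^k|v_k|<\infty\qquad\text{and}\qquad
\lim_{k\to\infty,\ k\in I_l}2^kv_k=\chi\,\xi_l(x)\quad(l\ge0).
$$
Both $\chi$ and $x$ are determined by $(z,v)$. For $U\subset B$, let $R(U)$ be the set of points of $B$ that record a point of $U$. By Lemma \ref{ball}(iii), $R(U)\cap E=\emptyset$. If $U$ is Borel, then so is $R(U)$, since it is the injective projection of a Borel set of triples $((z,v),\chi,x)$.

\begin{proposition}\label{coding}
Let $O_i$, $i\in\bN$, be good sets with constants $\delta_i$. There is a nonexpansive map $F\colon B\to B$ with the following properties.
\begin{enumerate}
\item[(i)] $F=f$ outside $\bigcup_iO_i$.
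\item[(ii)] If $x\in\bigcup_iO_i$, then $F(x)$ records $x$ with amplitude less than $1$.
\item[(iii)] The value $F(x)$ depends only on $x$ and on those triples $(i,O_i,\delta_i)$ for which $x\in O_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n_i=n(\delta_i)$ be as in Lemma \ref{ball}, and let $\kappa_i=2^{-i}\delta_i/10$. Using the Hilbert distance, put
$$
\psi_i(x)=\kappa_i\dist(x,B\setminus O_i),\qquad
\psi^k=\sum_{i:\,n_i<k}\psi_i,\qquad\psi=\sum_i\psi_i.
$$
Each $\psi_i$ is $\kappa_i$-Lipschitz, and $\psi_i\le\kappa_i$ because $0\notin O_i$. Write $f=(f^T,(f_k)_{k\ge1})$ according to the decomposition of $H$, and let
$$
r_k=\Bigl(\sum_{l\ge k}f_l^2\Bigr)^{1/2},\qquad
\omega(r)=\log\Bigl(2+\log\frac1r\Bigr)\quad(0<r\le1).
$$
Define $F=(f^T,(F_k)_{k\ge1})$ by
\begin{equation}\label{defF}
F_k=f_k\cdot\bigl(1-\psi^k\omega(r_k)\bigr)_++\psi^kc_k,
\end{equation}
where the first term is $0$ if $r_k=0$. Clearly $F$ takes values in $H$, and (i) and (iii) hold. If $x\in\bigcup_iO_i$, then $\psi^k(x)\to\psi(x)\in(0,1)$ and $r_k(x)\to0$. Hence the first term of \eqref{defF} vanishes for large $k$, which gives (ii).

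To prove nonexpansiveness, note that $\omega$ and $|\omega'|$ are decreasing and that $f_k^2=r_k^2-r_{k+1}^2$. Summing over the indices with $r_k>0$, we get
\begin{equation}\label{energy}
\begin{split}
\sum_kf_k^2\,\omega(r_k)^2&\le\int_0^12r\Bigl(1+\log\frac1r\Bigr)^2dr=\frac52,\\
\sum_kf_k^2\,\omega'(r_k)^2&\le\int_0^1\frac{2\,dr}{r(2+\log(1/r))^2}=1.
\end{split}
\end{equation}
Since $r\omega(r)$ and $r\omega'(r)$ are bounded, $(a,r,s)\mapsto a(1-s\omega(r))_+$ is Lipschitz on $\{|a|\le r\le1,\ 0\le s\le1\}$. So each $F_k$ is Lipschitz.

Restrict all functions to a segment in $B$, parametrized with unit speed for $\|\cdot\|$, and denote derivatives by dots. The following statements hold almost everywhere on the segment. We have $\dot f\in B$ and $|\dot r_k|\le1$. At points of $O_i$ we have $|\dot f|\le1-\delta_i$, and at other points $\psi_i=\dot\psi_i=0$. If $r_k>0$ and $\mu_k:=1-\psi^k\omega(r_k)>0$, the derivative of the first term of \eqref{defF} is
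$$
\mu_k\dot f_k-\sum_{i:\,n_i<k}f_k\bigl(\dot\psi_i\,\omega(r_k)+\psi_i\,\omega'(r_k)\dot r_k\bigr).
$$
Otherwise this derivative is zero, and we put $\mu_k=0$. Therefore the coordinatewise derivative of $F$ has the form
$$
\dot F=w+\sum_ip_i,\qquad w=\bigl(\dot f^T,(\mu_k\dot f_k)_k\bigr),
$$
where $p_i\in V_{n_i}$ collects the remaining terms containing $\psi_i$ or $\dot\psi_i$. We have $p_i=0$ outside $O_i$. By \eqref{energy} and $|c_k|,|\dot c_k|\le2^{-k}$,
$$
|p_i|\le(2+1+2)\kappa_i=2^{-i}\delta_i/2.
$$
Lemma \ref{ball}(i) gives $w\in B$, and $|w|\le1-\delta_i$ at points of $O_i$. By Lemma \ref{ball}(ii), $w+2^ip_i\in B$ for every $i$. Consequently,
$$
\dot F=\sum_i2^{-i}(w+2^ip_i)\in B.
$$
The function $\dot F$ is bounded and has measurable coordinates, so it is Bochner integrable. Integration along the segment shows that $F$ is nonexpansive. Finally, $F(0)=0$ gives $F(B)\subset B$.
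\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose the good sets by a recursion of the kind used in \cite[Section 4]{CS}. For $j\ge1$ put
$$
M_j=\{m_\sigma:\sigma\in\Sigma_j\},\qquad U_j=\{x\in B:\dist(x,M_j)<1/2\},
$$
again with the Hilbert distance. By Lemma \ref{param}(iv), the closed sets $M_j$ are at distance $\sqrt2$ from each other and at distance $1$ from $Z$. So the sets $U_j$ are pairwise disjoint, and $Z\subset U_0:=B\setminus\bigcup_{j\ge1}U_j$.

Partition $\bN$ into infinite sets $J_0,J_1,\ldots$. Choose good sets $O_i$, $i\in J_0$, whose union is the relatively open set $B\setminus(Z\cup\bigcup_jM_j)$. At step $j\ge1$ we will choose a closed set $D_j\subset M_j$ and good sets $O_i$, $i\in J_j$, with union $U_j\setminus D_j$. Let $F$ be the map that Proposition \ref{coding} associates with the resulting family.

By part (iii) of that proposition, $F$ is already determined on $U_0$, and it is determined on $U_j$ after step $j$. These restrictions are continuous, as we see by taking the sets not yet chosen to be empty. By part (ii), $F$ maps $U_0\setminus Z$ injectively into $R(U_0)$, and $U_j\setminus D_j$ injectively into $R(U_j)$. The images are Borel by the Lusin--Souslin theorem. Thus the Borel set $C_j\subset B\setminus E$ defined by
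\begin{align*}
C_1&=B\setminus\Bigl(E\cup F(U_0\setminus Z)\cup\bigcup_{l\ge1}R(U_l)\Bigr),\\
C_j&=R(U_{j-1})\setminus F(U_{j-1}\setminus D_{j-1})\qquad(j\ge2)
\end{align*}
is known before step $j$. By Lemma \ref{param}(iii) and \eqref{core}, we can choose a closed set $D_j\subset M_j$ that $f$ maps bijectively onto $C_j$. This completes the recursion.

On $Z$ and on every $D_j$ we have $F=f$. By Lemma \ref{param}(ii), $F$ maps $Z$ bijectively onto $E$. Hence $F$ is injective on each member of the partition
$$
Z,\qquad U_0\setminus Z,\qquad D_j,\qquad U_j\setminus D_j\qquad(j\ge1)
$$
of $B$. The images are
$$
E,\qquad F(U_0\setminus Z),\qquad C_j,\qquad F(U_j\setminus D_j)\qquad(j\ge1),
$$
and these also partition $B$, by the definition of the sets $C_j$. So $F$ is a nonexpansive bijection of $B$.

Fix $j\ge1$ and $x\in U_j$. Take an interior point $(z,v)$ of $B$ and replace $v_k$ by $c_k(x)$ for all $k>N$. As $N\to\infty$, the new points converge to $(z,v)$. For large $N$ they belong to $B$ and record $x$ with amplitude $1$. By Proposition \ref{coding}(ii) they lie in $C_{j+1}$. Hence $F(D_{j+1})$ is dense in $B$.

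The sets $D_2$ and $D_3$ consist of extreme points, are at distance at least $\sqrt2$ from each other, and both have dense images. Therefore $F^{-1}$ is nowhere continuous. In particular, $F$ is not an isometry.
\end{proof}

\begin{proof}[Proof of Corollary \ref{complemented}]
Such a space is isomorphic to $(H,\|\cdot\|)\oplus_\infty Y$ for some Banach space $Y$. The unit ball of this sum is $B\times B_Y$, and $(x,y)\mapsto(F(x),y)$ is a nonexpansive bijection of it that is not an isometry. In $L_p[0,1]$, $1<p<\infty$, the Rademacher functions span a complemented copy of $\ell_2$.
\end{proof}

\section{Optimality of results}

By Theorem \ref{known}, the space in Theorem \ref{main} can be neither finite-dimensional nor strictly convex. In fact, an arbitrarily small change of its norm restores plasticity.

\begin{example}
For every $\varepsilon>0$, the unit ball of the norm $\|\cdot\|+\varepsilon|\cdot|$ on $H$ is plastic. Thus the set of equivalent norms on $\ell_2$ with a plastic unit ball is not closed under uniform convergence on bounded sets.
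\end{example}

\begin{proof}
The sum of a norm and a strictly convex norm is strictly convex, so Theorem \ref{known} applies.
\end{proof}

Our map sends some points of the sphere into the open ball. This is unavoidable: by a theorem of Kurik \cite[Theorem 1]{Ku2}, a nonexpansive bijection between unit balls that maps the sphere into the sphere is the restriction of a linear isometry.

An exceptional set such as $Z$ in Proposition \ref{slack} is also unavoidable. The argument is that of \cite[Theorem 2.3]{CKOW}, and it is the counterpart for balls of \cite[Lemma 2.3]{MS}.

\begin{proposition}\label{forced}
Let $g\colon B\to B$ be a nonexpansive map whose image contains $E_1$. Then every point of $E$ is the image of a point at which $g$ does not contract.
\end{proposition}

\begin{proof}
Let $y\in E_1$, $g(x_0)=-y$ and $g(x_1)=y$. For $0<s<1$ put $x_s=(1-s)x_0+sx_1$. Since $\|x_1-x_0\|\le2$, both fractions in
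$$
y=s\,\frac{g(x_s)+y}{2s}+(1-s)\,\frac{y-g(x_s)}{2(1-s)}
$$
belong to $B$. As $y$ is extreme, $g(x_s)=(2s-1)y$. Thus $g$ maps $[x_0,x_1]$ onto $[-y,y]$, and
$$
|g(x_s)-g(x_{s'})|=2|s-s'|\ge\|x_s-x_{s'}\|.
$$
So $g$ contracts at no point of this segment.
\end{proof}

The map $f$ of Proposition \ref{slack} sends $Z$ bijectively onto $E$, so no point can be removed from its exceptional set.

We do not claim that the constant $8$ is optimal, and we do not know whether it can be replaced by $1+\varepsilon$. We also do not know whether the unit ball of a reflexive space can have a nonexpansive homeomorphism onto itself that is not an isometry.

\end{document}
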